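\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wmax}[1]{\mathcal{W}^{#1\text{-}\mathrm{max}}}
\newcommand{\Wmin}[1]{\mathcal{W}^{#1\text{-}\mathrm{min}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Matrix Ranges, Lifting, and $1$-Exactness]{A Direct Proof of the Matrix Range Characterizations of Lifting and $1$-Exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passer and Paulsen proved that a finite-dimensional operator system $\cS_{\sf T}$ has the lifting property, respectively is $1$-exact, precisely when the maximal, respectively minimal, matrix convex sets over the levels of the matrix range $\cW({\sf T})$ converge uniformly to $\cW({\sf T})$. We give a short proof from the definitions of these properties, using only textbook facts about completely positive maps and approximate units.
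\end{abstract}

\maketitle

\section{Introduction}

An operator system is determined by its unital completely positive (UCP) maps into matrix algebras, and one may ask how much is lost when the size of the matrices is capped. Passer and Paulsen \cite{PP} showed that two natural versions of this question detect the lifting property and $1$-exactness. In this note, we give an elementary proof of their theorem.

Fix ${\sf T} = (T_1, \ldots, T_d) \in B(\cl H)^d$, and let $\cS_{\sf T}$ be the span of the identity, the $T_i$, and their adjoints. The {\bf matrix range} $\cW({\sf T})$ is the union of the levels
\[ \cW_n({\sf T}) = \{ \phi({\sf T}) : \phi : \cS_{\sf T} \to M_n \text{ is UCP} \} \subseteq M_n^d, \]
where $\phi({\sf T}) = (\phi(T_1), \ldots, \phi(T_d))$. Among the matrix convex sets whose $k$th level is $\cW_k({\sf T})$, there is a smallest, $\Wmin{k}({\sf T})$, and a largest, $\Wmax{k}({\sf T})$. Tuples are normed by $\|{\sf X}\| = \sum_i \|X_i\|$, and the {\bf Hausdorff distance} between matrix convex sets is the supremum over $n$ of the Hausdorff distances between their $n$th levels.

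\begin{thm}[{\cite[Theorem 1.1]{PP}}]\label{thm:main}
The following hold for every ${\sf T} \in B(\cl H)^d$, with limits taken in the Hausdorff distance as $k \to \infty$.
\begin{enumerate}
\item $\cS_{\sf T}$ has the lifting property if and only if $\Wmax{k}({\sf T}) \to \cW({\sf T})$.
\item $\cS_{\sf T}$ is $1$-exact if and only if $\Wmin{k}({\sf T}) \to \cW({\sf T})$.
\end{enumerate}
\end{thm}

The proof in \cite{PP} changes coordinates and converts distances into scaling constants by means of dilation theorems from \cite{DDSS}. It then applies the tensor product characterizations of both properties \cite[Theorems 5.7 and 8.5]{KPTT} and three results of Kavruk \cite[Theorem 6.6, Lemmas 9.8 and 9.10]{Ka}, including the duality between lifting and $1$-exactness. Another route to (1) is implicit in the work of Goldbring and Sinclair on CP-stability (\cite[\S 7]{GS}, \cite[\S 2]{Si}). It combines the Robertson--Smith theorem on $k$-positive lifts \cite{RS}, a perturbation lemma for unital maps, and Arveson's theorem that the liftable maps form a closed set \cite{Arv}. More recently, cb norm criteria were deduced from Theorem \ref{thm:main} in \cite{ADMPR}, and infinite-dimensional analogues were obtained in \cite{AKRS} from tensor product theory and CP-stability.

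Our proof uses none of these results. Besides approximate units, it needs only the following facts.
\begin{enumerate}
\item[(F1)] A $k$-positive map from an operator system into $M_k$ is completely positive \cite[Theorem 6.1]{Pa}.
\item[(F2)] A UCP map from an operator subsystem of $M_N$ into $M_n$ has the form $z \mapsto \sum_i V_i^* z V_i$, a finite sum with $\sum_i V_i^* V_i = 1$. This is Arveson's extension theorem \cite[Theorem 7.5]{Pa} followed by Choi's theorem \cite{Ch}.
\end{enumerate}
The method is to fix one positive functional $\sigma$ and to absorb every error by adding a positive multiple of $\sigma$, where the multiplier may be a scalar or an element of an ideal.

Several of the ideas have earlier sources. That a faithful state is a matrix order unit for the dual of $\cS_{\sf T}$ is due to Choi and Effros \cite[\S 4]{CE}, and Lemma \ref{lem:sigma} is an explicit form of this fact. The forward implication in (1) is essentially the argument of \cite{PP}. The converse follows the outline of \cite[\S 2]{Si}, but a single halving step does the work of both the Robertson--Smith theorem and Arveson's closure theorem; summing successive corrections is modeled on \cite{Arv}. The forward implication in (2) is an order-theoretic version of the method of Kirchberg and Pisier \cite{Pi}, in which exactness is tested on $\prod M_n / \bigoplus M_n$.

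In section \ref{sec:maps}, we restate the two convergence conditions in terms of maps and construct $\sigma$. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Matrix ranges and $k$-positive maps}\label{sec:maps}

From now on $\cS = \cS_{\sf T}$, and $\|\theta\|$ is the ordinary norm of a linear map $\theta$ on $\cS$. We use the concrete descriptions of the two extremal sets from \cite[\S 2]{PP}. The set $\Wmax{k}({\sf T})$ consists of the matrix tuples ${\sf X}$ with $\cW_k({\sf X}) \subseteq \cW_k({\sf T})$. The set $\Wmin{k}({\sf T})$ consists of the tuples $\phi({\sf T})$, where $\phi$ is a {\bf matrix convex combination} of UCP maps $\phi_i : \cS \to M_k$, that is, a finite sum $\phi = \sum_i V_i^* \phi_i(\cdot) V_i$ with $\sum_i V_i^* V_i = 1$.

\begin{prop}\label{prop:maps}
The convergence $\Wmax{k}({\sf T}) \to \cW({\sf T})$ is equivalent to \emph{(L)} below, and the convergence $\Wmin{k}({\sf T}) \to \cW({\sf T})$ is equivalent to \emph{(E)}.
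\begin{enumerate}
\item[(L)] For each $\eps > 0$ there is a $k$ such that, for all $n$, every unital $k$-positive map $\cS \to M_n$ is within $\eps$ of a UCP map.
\item[(E)] For each $\eps > 0$ there is a $k$ such that, for all $n$, every UCP map $\cS \to M_n$ is within $\eps$ of a matrix convex combination of UCP maps $\cS \to M_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check the known fact that $\Wmax{k}({\sf T})$ consists of the tuples $\theta({\sf T})$ with $\theta : \cS \to M_n$ unital and $k$-positive. Given such a $\theta$, its composition with any UCP map into $M_k$ is UCP by (F1), so $\cW_k(\theta({\sf T})) \subseteq \cW_k({\sf T})$.

Conversely, let ${\sf X} \in M_n^d$ satisfy $\cW_k({\sf X}) \subseteq \cW_k({\sf T})$. A compression of ${\sf X}$ to a subspace of dimension at most $k$ is a corner of a point of $\cW_k({\sf X})$, so it belongs to $\cW({\sf T})$. One-dimensional compressions show that every linear relation among $1, T_i, T_i^*$ also holds among $1, X_i, X_i^*$. Hence ${\sf X} = \theta({\sf T})$ for a unital self-adjoint map $\theta$, whose compressions to subspaces of dimension at most $k$ are UCP. Each vector of $\mathbb{C}^n \otimes \mathbb{C}^k$ lies in $L \otimes \mathbb{C}^k$ for some subspace $L$ with $\dim L \le k$, so $\theta$ is $k$-positive.

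Next, the elements of the unit ball of $\cS$ are linear combinations of $1, T_i, T_i^*$ with uniformly bounded coefficients. Thus there is a constant $C$, depending only on ${\sf T}$, such that
\[ C^{-1} \|\theta - \psi\| \le \|\theta({\sf T}) - \psi({\sf T})\| \le C \|\theta - \psi\| \]
for all unital self-adjoint maps $\theta, \psi : \cS \to M_n$. Both equivalences follow, since the sets $\Wmax{k}({\sf T}) \supseteq \cW({\sf T})$ decrease with $k$ and the sets $\Wmin{k}({\sf T}) \subseteq \cW({\sf T})$ increase with $k$.
\end{proof}

Below, $A$ denotes a unital $C^*$-algebra, and $\cS \otimes A$ carries the minimal (spatial) order and norm. Scalars stand for multiples of the unit, and $a \in A$ is identified with $\mathrm{diag}(a, \ldots, a) \in M_k(A)$. If $\theta$ is a map on $\cS$ and $x$ belongs to $\cS \otimes A$ or to $M_r(\cS) = \cS \otimes M_r$, we abbreviate $(\theta \otimes \mathrm{id})(x)$ to $\theta(x)$. Compressing to finite-dimensional subspaces of $\cl H$ shows that
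\begin{equation}\label{eq:test}
x \ge 0 \quad \iff \quad \psi(x) \ge 0 \text{ for all } n \text{ and all UCP maps } \psi : \cS \to M_n.
\end{equation}

The states of $\cS$ separate points, so we may choose states $f_1, \ldots, f_m$ which form a basis of the dual space. The dual basis $s_1, \ldots, s_m$ of $\cS$ consists of self-adjoint elements. Set
\[ \sigma = \sum_{j=1}^m \|s_j\| \, f_j, \qquad c = \sigma(1) = \|\sigma\|. \]
For $a \in A$, we write $a\sigma$ for the map $s \mapsto \sigma(s) a$, which is completely positive if $a \ge 0$. Every $x \in \cS \otimes A$ equals $\sum_j s_j \otimes f_j(x)$, so every linear map $\theta : \cS \to M_n$ satisfies
\begin{equation}\label{eq:bound}
\|\theta(x)\| \le c \, \|\theta\| \, \|x\|.
\end{equation}

Call $x \in M_r(\cS)$ {\bf normalized} if $f_j(x) \ge 0$ for all $j$ and $\sigma(x) = 1$.

\begin{lem}\label{lem:sigma}
The functional $\sigma$ has the following properties.
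\begin{enumerate}
\item If $\theta : \cS \to A$ is self-adjoint and $\|\theta\| \le \eps$, then $\theta + \eps\sigma$ is completely positive.
\item Normalized elements are self-adjoint contractions.
\item If $x \in M_r(\cS)$ has $f_j(x) \ge 0$ for all $j$, and $t > 0$, then $b(x+t)b$ is normalized for some positive invertible $b \in M_r$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $\theta + \eps\sigma = \sum_j (\theta(s_j) + \eps\|s_j\|) f_j$, and each coefficient is positive. For (2), we have $\pm x = \sum_j \pm s_j \otimes f_j(x) \le 1 \otimes \sigma(x) = 1$. For (3), note that $\sigma(x+t) \ge ct$, and take $b = \sigma(x+t)^{-1/2}$.
\end{proof}

\section{Perturbations, Lifting, and $1$-Exactness}\label{sec:proof}

Let $\cI$ be a closed two-sided ideal of $A$. We write $\pi$ for the quotient map $A \to A/\cI$, and also for the maps it induces on $M_k(A)$ and $\cS \otimes A$. One observation about ideals serves both halves of the theorem.

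\begin{lem}\label{lem:ideal}
Let $\delta \ge 0$, and let $K \subseteq M_k(A)$ be a compact set of self-adjoint elements such that $z \ge -\delta$ and $\pi(z) \ge 0$ for all $z \in K$. For each $\eps > 0$, there is a positive contraction $e \in \cI$ such that $z + \delta e + \eps \ge 0$ for all $z \in K$.
\end{lem}

\begin{proof}
The negative parts $z_-$ satisfy $0 \le z_- \le \delta$ and $\pi(z_-) = \pi(z)_- = 0$, so they form a compact subset of $M_k(\cI)$. Some member $e$ of an approximate unit for $\cI$ therefore has $\|z_- - e z_- e\| \le \eps$ for all $z \in K$. Then
\[ -z \le z_- \le e z_- e + \eps \le \delta e^2 + \eps \le \delta e + \eps. \qedhere \]
\end{proof}

\begin{defn}\cite{KPTT}
The system $\cS$ has the {\bf lifting property} if, for all $A$ and $\cI$, every UCP map $\cS \to A/\cI$ equals $\pi \circ \psi$ for some UCP map $\psi : \cS \to A$.
\end{defn}

\begin{thm}\label{thm:lifting}
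The system $\cS$ has the lifting property if and only if \emph{(L)} holds.
\end{thm}

\begin{proof}
\emph{Lifting $\implies$} (L). If (L) fails, there are $\eps > 0$ and unital $k$-positive maps $\theta_k : \cS \to M_{n_k}$, $k \ge 1$, none of which is within $\eps$ of a UCP map. Let $A = \prod_k M_{n_k}$, and let $\cI$ be the ideal of sequences tending to $0$ in norm. Unital positive maps have norm at most $2$, so $\theta = (\theta_k)_k$ maps $\cS$ into $A$. If $x \in M_r(\cS)$ is positive, then $\theta_k(x) \ge 0$ for $k \ge r$, so $\pi \circ \theta$ is UCP. A UCP lift $(\psi_k)_k$ of this map satisfies $\theta_k - \psi_k \to 0$ pointwise, and hence in norm, as $\cS$ is finite-dimensional. This is a contradiction.

\smallskip

(L) \emph{$\implies$ lifting}. We first note that if $\eps$ and $k$ are as in (L), then
\begin{equation}\label{eq:upgrade}
\eta : \cS \to A \text{ is $k$-positive},\ \ 1 \le \eta(1) \le R \quad \implies \quad \eta + \eps R \sigma \text{ is completely positive}.
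\end{equation}
Indeed, represent $A$ faithfully and unitally on a Hilbert space, and let $\eta' = \eta(1)^{-1/2} \eta(\cdot) \eta(1)^{-1/2}$. Each finite-dimensional compression of $\eta'$ is a UCP map plus a self-adjoint map of norm at most $\eps$. By Lemma \ref{lem:sigma}(1), all such compressions of $\eta' + \eps\sigma$ are completely positive, and thus so is $\eta' + \eps\sigma$. Conjugating by $\eta(1)^{1/2}$ and adding $\eps(R - \eta(1))\sigma$ gives (\ref{eq:upgrade}).

Now fix a UCP map $\phi : \cS \to A/\cI$. For $\delta > 0$, call a self-adjoint map $\theta : \cS \to A$ a \emph{$\delta$-lift} if $\pi \circ \theta = \phi$, $\theta(1) \ge 1$, and $\theta + \delta\sigma$ is completely positive. We claim that the error $\delta$ can always be halved: \emph{if $\theta$ is a $\delta$-lift, then $\theta + \delta e \sigma$ is a $(\delta/2)$-lift for some positive contraction $e \in \cI$.}

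To see this, let $R = \|\theta(1)\| + 2c\delta$, and take $k$ from (L) with $\eps = \delta/(4R)$. The set
\[ K = \{ \theta(x) : x \in M_k(\cS) \text{ is positive and normalized} \} \]
is compact by Lemma \ref{lem:sigma}(2). Its elements satisfy $\theta(x) + \delta = (\theta + \delta\sigma)(x) \ge 0$ and $\pi(\theta(x)) = \phi(x) \ge 0$. Lemma \ref{lem:ideal} therefore gives a positive contraction $e \in \cI$ such that
\[ \eta = \theta + (\delta e + \delta/4)\sigma \]
is positive on every positive normalized element of $M_k(\cS)$. By Lemma \ref{lem:sigma}(3), $\eta(x + t) \ge 0$ for all positive $x \in M_k(\cS)$ and all $t > 0$, so $\eta$ is $k$-positive. Since $1 \le \eta(1) \le R$, it follows from (\ref{eq:upgrade}) that $\eta + (\delta/4)\sigma$ is completely positive. This proves the claim.

Lifting a self-adjoint basis of $\phi(\cS)$ that contains the unit produces a unital self-adjoint map $\theta_0$ with $\pi \circ \theta_0 = \phi$. By Lemma \ref{lem:sigma}(1), it is a $\delta$-lift for $\delta = \|\theta_0\|$. The claim then yields $(2^{-n}\delta)$-lifts $\theta_n$ with $\theta_{n+1} = \theta_n + 2^{-n}\delta e_n \sigma$, where each $e_n \in \cI$ is a positive contraction. Their limit
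\[ \theta = \theta_0 + p\sigma, \qquad p = \sum_{n \ge 0} 2^{-n} \delta e_n \in \cI, \]
is completely positive and satisfies $\pi \circ \theta = \phi$. Finally, $\theta(1) \ge 1$ and $\pi(\theta(1)) = 1$, so $\theta(1)^{-1/2} \theta(\cdot) \theta(1)^{-1/2}$ is a UCP lift of $\phi$.
\end{proof}

We turn to the second property. Since $\cS$ is finite-dimensional, the tensor products in its definition need no completion.

\begin{defn}\cite[Definition 5.4]{KPTT}
The system $\cS$ is {\bf $1$-exact} if, for all $A$ and $\cI$, the natural UCP bijection $(\cS \otimes A)/(\cS \otimes \cI) \to \cS \otimes (A/\cI)$ is a complete order isomorphism.
\end{defn}

By the definition of the quotient order \cite[\S 3]{KPTT}, this says that for all $A$ and $\cI$, every self-adjoint $x \in \cS \otimes A$ satisfies
\begin{equation}\label{eq:exact}
\pi(x) \ge 0 \quad \implies \quad \text{for each } \eps > 0, \text{ some } y \in \cS \otimes \cI \text{ has } x + y + \eps \ge 0.
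\end{equation}
The higher matrix levels are included, because $A$ and $\cI$ may be replaced by $M_n(A)$ and $M_n(\cI)$.

\begin{thm}\label{thm:exact}
The system $\cS$ is $1$-exact if and only if \emph{(E)} holds.
\end{thm}

\begin{proof}
(E) \emph{$\implies$ $1$-exactness}. Let $x \in \cS \otimes A$ be self-adjoint with $\pi(x) \ge 0$, and let $\eps$ and $k$ be as in (E). Apply Lemma \ref{lem:ideal} with $\delta = \|x\|$ to the compact set $\{\phi(x) : \phi : \cS \to M_k \text{ is UCP}\}$, and put $y = 1 \otimes \delta e$. Then $\phi(x + y) \ge -\eps$ for all UCP maps $\phi : \cS \to M_k$, and hence for all their matrix convex combinations. Any UCP map $\psi : \cS \to M_n$ is within $\eps$ of such a combination $\phi$. As $\psi(y) = \phi(y)$, the estimate (\ref{eq:bound}) gives
\[ \psi(x + y) = \phi(x + y) + (\psi - \phi)(x) \ge -(1 + c\|x\|)\eps. \]
Thus $x + y + (1 + c\|x\|)\eps \ge 0$ by (\ref{eq:test}). Since $\eps$ was arbitrary, (\ref{eq:exact}) holds.

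\smallskip

\emph{$1$-exactness $\implies$} (E). Choose a sequence $\rho_1, \rho_2, \ldots$ of UCP maps from $\cS$ into matrix algebras which begins with $f_1, \ldots, f_m$ and contains, for each $n$, a dense set of UCP maps into $M_n$. Let $\phi_k = \rho_1 \oplus \cdots \oplus \rho_k$, and fix $\eps > 0$. We claim that there is a $k \ge m$ such that, for all $r$ and all $x \in M_r(\cS)$,
\begin{equation}\label{eq:claim}
\phi_k(x) \ge 0 \quad \implies \quad x + \eps \, (1 \otimes \sigma(x)) \ge 0.
\end{equation}

Otherwise, for each $k \ge m$ there is a counterexample $x_k \in M_{r_k}(\cS)$, and $f_j(x_k) \ge 0$ for all $j$. It remains a counterexample if we add a small positive scalar or conjugate by an invertible scalar matrix. By Lemma \ref{lem:sigma}, we may therefore assume that $x_k$ is normalized, so that it is a self-adjoint contraction with $x_k + \eps \not\ge 0$. The $x_k$ are then the coordinates of a self-adjoint element $x \in \cS \otimes A$, where $A = \prod_{k \ge m} M_{r_k}$. Let $\cI$ again be the ideal of null sequences. For each $i$, we have $\rho_i(x_k) \ge 0$ whenever $k \ge \max(i,m)$, so $\rho_i(\pi(x)) \ge 0$. By density and (\ref{eq:test}), $\pi(x) \ge 0$. Now (\ref{eq:exact}) provides $y \in \cS \otimes \cI$ with $x + y + \eps/2 \ge 0$. The coordinates of $y$ tend to $0$ in norm, so $x_k + \eps \ge 0$ for large $k$. This contradiction proves the claim.

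Fix $k$ as in (\ref{eq:claim}). The map $\phi = \phi_k$ takes values in some $M_N$, and it is injective because $f_1, \ldots, f_m$ are among its summands. Given a UCP map $\psi : \cS \to M_n$, set
\[ \psi' = \frac{\psi + \eps\sigma}{1 + c\eps}, \qquad \text{so that} \qquad \|\psi - \psi'\| \le 2c\eps. \]
Applying $\psi$ to the conclusion of (\ref{eq:claim}) shows that $\phi(x) \ge 0$ implies $\psi'(x) \ge 0$. That is, $\psi' \circ \phi^{-1}$ is UCP on $\phi(\cS) \subseteq M_N$. By (F2), $\psi' = \sum_i V_i^* \phi(\cdot) V_i$ is a matrix convex combination of UCP maps into $M_N$. Since $N$ does not depend on $\psi$ or $n$, and $\eps$ was arbitrary, (E) holds.
\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:maps} and Theorems \ref{thm:lifting} and \ref{thm:exact}.

\begin{remark}
The last paragraph of the proof uses only the one map $\phi$. It therefore also shows that if $\cS_{\sf T}$ is $1$-exact, then $\cW({\sf T})$ is a Hausdorff limit of matrix ranges of matrix tuples, as in \cite[Corollary 3.9]{PP}.
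\end{remark}

\end{document}
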